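# Primitivity of full free products and graph products of C\*-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly when the full free product of two unital C\*-algebras is primitive, assuming neither residual finite dimensionality nor separability. We also prove a primitivity theorem for full graph products. It shows that $C^*(\mathbb F_2\times\mathbb F_2)$ is primitive, answering a question of Bédos and Omland.

## 1. Introduction

C\*-algebras, homomorphisms and representations are unital, and free products are full. A C\*-algebra is *primitive* if it has a faithful irreducible representation. It is *prime* if any two nonzero ideals have nonzero product. Primitive algebras are prime, and separable prime algebras are primitive [Di]. Call a pair $(A,B)$ *admissible* if neither algebra is $\mathbb C$ and they are not both $\mathbb C^2$.

### Previous results

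Yoshizawa [Y] and Choi [C] proved that $C^*(\mathbb F_2)$ is primitive, and Murphy [M] treated further free products. Bédos and Omland [BO1] proved that $C^*(G_1*G_2)$ is primitive for countable amenable groups with $(|G_1|-1)(|G_2|-1)\ge2$. They suggested that amenability should be unnecessary. In [BO2] they raised the question of whether $C^*(\mathbb F\times\mathbb F)$ is primitive for a nonabelian free group $\mathbb F$.

The best general result I know is due to Dykema and Torres-Ayala [DT]: $A*B$ is primitive if $(A,B)$ is admissible and both algebras are **separable and residually finite dimensional**. Torres-Ayala [T] then treated certain amalgams of finite-dimensional algebras that have compatible faithful traces.

### New results

The first theorem settles the problem for every pair of C\*-algebras. Recall that $\mathbb C^2*\mathbb C^2$ has nontrivial centre, so it is not prime.

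**Theorem A.** *Let $(A,B)$ be admissible. Let $\theta$ be the least uncountable regular cardinal exceeding the Hilbert dimension of every cyclic representation of $A$ and of $B$. Then $A*B$ is prime. It is primitive if and only if both $A$ and $B$ have faithful representations of dimension less than $\theta$.*

This has the following consequences.

* $A*B$ is primitive for every separable admissible pair. More generally, it suffices that $A$ and $B$ act faithfully on separable Hilbert spaces.
* $C^*(G_1*G_2)$ is primitive for **all** discrete groups with $(|G_1|-1)(|G_2|-1)\ge2$. Indeed, the regular representations give $\theta>\kappa:=\max(|G_1|,|G_2|,\aleph_0)$, and $C^*(G_i)$ has a faithful representation of dimension at most $\kappa$.
* Separability cannot simply be deleted from [DT]. Let $A$ be the unitization of $c_0(X)$ with $X$ uncountable. Its cyclic representations are separable and its faithful ones are not. So $A*\mathbb C^2$ is prime but not primitive. The first C\*-algebra with this property is due to Weaver [We].

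Next let $\Lambda$ be a simple graph with nonempty vertex set $I$, and let $(A_i)_{i\in I}$ be C\*-algebras. Let $A_\Lambda$ be the universal C\*-algebra generated by the $A_i$ in which $A_i$ and $A_j$ commute whenever $i\neq j$ are **not** adjacent. This is the full graph product over the complement of $\Lambda$. A single edge gives a free product, and disjoint unions give maximal tensor products.

**Theorem B.** *Suppose $\Lambda$ has no isolated vertex and every $A_i\ne\mathbb C$. The following are equivalent.*

1. *No component of $\Lambda$ is a single edge with $\mathbb C^2$ at both ends.*
2. *The pure states of $A_\Lambda$ are weak\* dense in its state space.*
3. *$A_\Lambda$ is prime.*
4. *$A_\Lambda$ has trivial centre.*

*If $I$ is countable and the $A_i$ are separable, these conditions are equivalent to primitivity of $A_\Lambda$.*

**Corollary.** *The algebra $(A*B)\otimes_{\max}(A_1*B_1)$ is primitive for any two separable admissible pairs. In particular, $C^*(\mathbb F_m\times\mathbb F_n)$ is primitive for $2\le m,n\le\aleph_0$. For a countable right-angled Artin or Coxeter group $G$, the algebra $C^*(G)$ is primitive if and only if every nontrivial conjugacy class of $G$ is infinite.*

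For the last assertion, an isolated vertex or a failure of (1) gives a direct factor $\mathbb Z$, $\mathbb Z_2$ or $\mathbb Z_2*\mathbb Z_2$, and hence a finite nontrivial conjugacy class. Conversely, the sum over such a class is a nonscalar central element.

The method also lets us replace $B(H)$ by any properly infinite algebra, and it allows amalgamation.

**Theorem C.** *Let $(A,B)$ be separable and admissible. Let $M$ be any properly infinite von Neumann algebra with separable predual. The injective homomorphisms $A*B\to M$ with weakly dense range are comeagre in $\operatorname{Hom}(A*B,M)$, for the topology of pointwise strong convergence.*

**Theorem D.** *Let $A,B$ be separable, with a common finite-dimensional unital subalgebra $D$. Suppose $(dAd,dBd)$ is admissible for every minimal projection $d\in D$. Then $A*_DB$ is primitive if and only if $D\cap Z(A)\cap Z(B)=\mathbb C$.*

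Theorem D covers the setting of [T, Theorem 1.2], where all nonzero partial multiplicities are at least two. It needs neither traces nor finite dimensionality of $A$ and $B$. It does not cover every case of [T, Theorem 1.1].

### Method

All four theorems rest on one explicit perturbation, Proposition 4. Several ideas have precedents. Distinct eigenvalues force irreducibility in [C], and generic irreducibility goes back to Halmos [H]. Storing generators in matrix entries is in the spirit of Wogen [Wo]. Perturbing a combination of representations into a factorial one has a tracial analogue in [OSV].

Besides textbook facts and [Di], we use Voiculescu's theorem [V]: if $\alpha,\rho$ are representations of a separable C\*-algebra on separable spaces, and $\alpha$ is faithful with no nonzero compact operator in its range, then $\alpha\oplus\rho$ is approximately unitarily equivalent to $\alpha$ in norm.

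## 2. The perturbation

In this section $H$ is separable and $M\subset B(H)$ is a properly infinite von Neumann algebra. The symbol $\vee$ denotes the generated von Neumann algebra, and $\sim$ denotes equivalence of projections in $M$.

Fix isometries $t_0,t_1,\ldots\in M$ whose range projections $e_m=t_mt_m^*$ sum to $1$. In particular, $M$ contains a unital type $\mathrm I_\infty$ subfactor. A projection of $M$ that dominates the range projection of an isometry of $M$ is equivalent to $1$. Call a projection $p$ *balanced* if $p\sim1\sim1-p$.

For separable $A$, the space $\operatorname{Hom}(A,M)$ with pointwise strong convergence is Polish.

**Lemma 1.** *Let $(\pi_x)_{x\in X}$ be a pointwise strongly continuous family of representations of a C\*-algebra $E$ on $H$. For fixed von Neumann algebras $N,R\subset B(H)$, the set $\{x:N\subset R\vee\pi_x(E)\}$ is a $G_\delta$.*

*Proof.* Replacing $E$ by $E*R$, assume $R=\mathbb C$. Take $(z_k)$ strongly dense in the unit ball of $N$, and $(\xi_l)$ dense in $H$. By Kaplansky's theorem, the inclusion holds exactly when, for all $k,n$, some contraction $z\in E$ satisfies $\|(\pi_x(z)-z_k)\xi_l\|<1/n$ for $l\le n$. For fixed $k,n$ this condition is open in $x$. ∎

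**Lemma 2.** *Let $g_1,g_2,\ldots\in M$ be orthogonal projections equivalent to $1$. There are isometries $s_n\in M$ with $s_ns_n^*=1-g_n$ that converge to $1$ $*$-strongly.*

*Proof.* Let $s_n$ be the identity on $1-\sum_{k\ge n}g_k$, and let it carry $g_k$ onto $g_{k+1}$ for $k\geq n$. ∎

Suppose isometries $s_n$ converge $*$-strongly to $1$, and isometries $v_n$ satisfy $v_nv_n^*=1-s_ns_n^*$. Then for any representations $\alpha,\gamma$ of an algebra on $H$,
$$s_n\alpha(\cdot)s_n^*+v_n\gamma(\cdot)v_n^*\longrightarrow\alpha\quad\text{pointwise strongly.}\tag{2.1}$$

**Definition.** Let $R\subset B(H)$ be a von Neumann algebra, not necessarily contained in $M$. A *switch* for $(R,M)$ consists of a projection $q\in R$, an element $x\in R$, and isometries $a,a',b,b'\in M$ with pairwise orthogonal ranges, such that:

* $xa=b$;
* in each of the pairs $(a,a')$ and $(b,b')$, one member has range in $qH$ and the other has range in $(1-q)H$.

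A switch remains a switch when $R$ is enlarged.

**Lemma 3.**

*(a) Suppose $R\subset Q\subset M$, where $Q$ is a type $\mathrm I_\infty$ factor, $\dim R\ge3$, and all nonzero projections of $R$ are infinite in $Q$. Then $(R,M)$ has a switch. If $R$ is $\mathbb C^3$ or $M_2$, then $q$ can be any minimal projection of $R$. In particular, $(Q,M)$ always has a switch.*

*(b) Let $t\in M$ be an isometry with $tt^*\in R'$. If $(t^*Rt,M)$ has a switch, so does $(R,M)$.*

*Proof.* (a) Either $R$ contains three nonzero orthogonal projections $q_1,q_2,q_3$, or $R\cong M_2$. In the first case choose isometries $y_k\in Q$ with $y_ky_k^*=q_k$, and put
$$q=q_1,\quad x=q_2-q_3,\quad a=\tfrac{y_2+y_3}{\sqrt2},\quad b=\tfrac{y_2-y_3}{\sqrt2},\quad a'=y_1y_1,\quad b'=y_1y_2.$$
In the second case let $f_{kl}$ be matrix units of $R$. Choose an isometry $y_1\in Q$ with $y_1y_1^*=f_{11}$, set $y_2=f_{21}y_1$, and put
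$$q=f_{11},\quad x=f_{21},\quad a=y_1y_1,\quad b=y_2y_1,\quad a'=y_2y_2,\quad b'=y_1y_2.$$

(b) The map $z\mapsto t^*zt$ is a normal homomorphism of $R$ onto $t^*Rt$. Lift $q$ to a projection of $R$, lift $x$ to an element of $R$, and use the isometries $ta,ta',tb,tb'$. ∎

Given a switch, write $T(z)=qzq+(1-q)z(1-q)$.

**Proposition 4.** *Suppose $(R,M)$ has a switch. Let $p\in M$ be a projection, and let $Z\subset\mathbb R$ be countable. There are isometries $\tilde s_n\in M$ converging $*$-strongly to $1$, and projections $r_n\le1-\tilde s_n\tilde s_n^*$ in $M$, such that:*

1. *$r_n\sim1\sim1-\tilde s_n\tilde s_n^*-r_n$;*
2. *the projection $p_n=\tilde s_np\tilde s_n^*+r_n$ satisfies $M\subset R\vee\{p_n\}$;*
3. *$T(p_n)$ has an eigenvalue outside $Z$.*

*Proof.* **Step 1: generators of $M$.** Choose self-adjoint generators $h_1,h_2,\ldots$ of $M$ with $\frac13\le h_k\le\frac23$. Put
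$$d_0=d_1=\tfrac12,\qquad d_{2k}=(2^{-k-1}h_k)^{1/2},\qquad d_{2k+1}=(2^{-k-1}(1-h_k))^{1/2}\quad(k\ge1).$$
Since $\sum d_m^2=1$ and $d_0=d_1$, the elements
$$w=\sum_mt_md_m,\qquad w'=(t_0-t_1)/\sqrt2$$
are isometries with orthogonal ranges.

The projections $e_m$ and $ww^*$ generate $M$. Indeed, $2e_mww^*e_0=t_md_mt_0^*$, and its polar decomposition gives $t_mt_0^*$ and $t_0d_mt_0^*$. These yield $t_0Mt_0^*$, and then every $t_kMt_l^*$.

**Step 2: the construction.** Multiplying the four isometries of the switch on the right by $t_n$ gives another switch with the same $q$ and $x$. Let $g_n$ be the sum of its four range projections. The $g_n$ are orthogonal and equivalent to $1$, so Lemma 2 provides isometries $s_n$.

Fix $n\geq1$. Write $a,a',b,b'$ for the isometries of the $n$th switch, and put $s=s_n$. Thus
$$ss^*+aa^*+a'a'^*+bb^*+b'b'^*=1.\tag{2.2}$$
Put $c=bw'$ and $\varphi=1/n$, and define
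$$\tilde s=\cos\varphi\,s+\sin\varphi\,c,\qquad\tilde c=-\sin\varphi\,s+\cos\varphi\,c,\qquad p^\circ=\tilde sp\tilde s^*+\tilde c(1-p)\tilde c^*.$$
Then $p^\circ$ is a projection under $f=ss^*+cc^*$, and $f$ commutes with $q$.

Since $H$ is separable, $T(p^\circ)$ has only countably many eigenvalues. Choose distinct numbers $\mu,\lambda_0,\lambda_1,\ldots\in(0,\frac12)\setminus Z$ that are not among them. Put
$$y_m=\big(\sqrt{\lambda_m}\,a+\sqrt{1-\lambda_m}\,a'\big)t_m,\qquad y=\sqrt\mu\,bw+\sqrt{1-\mu}\,b'.$$
These are isometries whose ranges are orthogonal to each other and to $f$. Define $\tilde s_n=\tilde s$ and
$$r_n=\tilde c(1-p)\tilde c^*+\sum_my_my_m^*+yy^*,\qquad\text{so that}\qquad p_n=p^\circ+\sum_my_my_m^*+yy^*.$$

Since $\|\tilde s_n-s_n\|\to0$, we have $\tilde s_n\to1$ $*$-strongly. The projection $r_n$ dominates $yy^*$, while $1-\tilde s\tilde s^*-r_n$ dominates the range projection of the isometry $\sqrt{1-\mu}\,bw-\sqrt\mu\,b'$. This proves (1).

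**Step 3: one corner.** Let $W=R\vee\{p_n\}$. It contains
$$T(p_n)=T(p^\circ)+\sum_m\big(\lambda_m\,ae_ma^*+(1-\lambda_m)\,a'e_ma'^*\big)+\mu\,bww^*b^*+(1-\mu)\,b'b'^*.$$
The first term is supported under $f$, so all the summands have orthogonal supports. Hence the eigenprojections for $\lambda_m$ and $\mu$ are exactly $ae_ma^*$ and $bww^*b^*$. This proves (3), and shows that these projections belong to $W$.

It follows that $W$ contains $aa^*$, then $ba^*=xaa^*$, and then
$$aww^*a^*=(ba^*)^*(bww^*b^*)(ba^*).$$
By Step 1, $aMa^*\subset W$.

**Step 4: all of $M$.** Put $N=\{z\in M:za^*\in W\}$. By Step 3, $N$ is a weakly closed right ideal of $M$ containing $a$ and $b$. It therefore contains $at_m$, $bw$ and $c$. Also $p_nN\subset N$. Now
$$\begin{aligned}
p_nat_m&=\lambda_m\,at_m+\sqrt{\lambda_m(1-\lambda_m)}\;a't_m,\\
p_nbw&=\mu\,bw+\sqrt{\mu(1-\mu)}\;b',\\
p_nc&=c\,(c^*p_nc)+\sin\varphi\cos\varphi\;s(2p-1).
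\end{aligned}$$
Since $a'=\sum_ma't_mt_m^*$ and $2p-1$ is invertible, we obtain $a',b',s\in N$. By (2.2), $1\in N$, so $N=M$. Thus $z=(za^*)(a^*)^*\in W$ for every $z\in M$. ∎

**Corollary 5.** *Suppose $(R,M)$ has a switch.*

*(a) For separable $A\neq\mathbb C$, the set $\{\alpha:M\subset R\vee\alpha(A)\}$ is a dense $G_\delta$ in $\operatorname{Hom}(A,M)$.*

*(b) Let $M=B(H)$, let $p$ be balanced, and let $Z\subset\mathbb R$ be countable. The unitaries $u$ such that $R\vee\{upu^*\}=B(H)$ and $T(upu^*)$ has an eigenvalue outside $Z$ are strongly dense in $U(H)$.*

*Proof.* (a) Choose a nonscalar self-adjoint $h\in A$ and a number $\tau$ strictly between two points of its spectrum. Write $p_\alpha=1_{(-\infty,\tau)}(\alpha(h))$. Represent $A$ faithfully with infinite multiplicity in a type $\mathrm I_\infty$ subfactor of $M$. This gives $\gamma\in\operatorname{Hom}(A,M)$ with $p_\gamma$ balanced.

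Given $\alpha$, apply Proposition 4 to $p_\alpha$. By (1) there are isometries $v_n\in M$ with $v_nv_n^*=1-\tilde s_n\tilde s_n^*$ and $v_np_\gamma v_n^*=r_n$. The homomorphisms
$$\alpha_n=\tilde s_n\alpha(\cdot)\tilde s_n^*+v_n\gamma(\cdot)v_n^*$$
converge to $\alpha$ by (2.1), and $p_{\alpha_n}=p_n$. This proves density. The set is a $G_\delta$ by Lemma 1.

(b) Replacing $p$ by a unitary conjugate, it suffices to approximate $u=1$. The projections $p_n$ are balanced and converge strongly to $p$. Take finite orthonormal sets in $pH$ and $(1-p)H$. Apply $p_n$ and $1-p_n$ to them respectively, and orthonormalize by Gram–Schmidt. This is possible for large $n$, and the new vectors converge to the old ones. The map from old to new vectors extends to a unitary $u_n$ with $u_npu_n^*=p_n$. ∎

## 3. Proofs of Theorems B and C

**Theorem 6.** *Let $\Lambda$ be countable without isolated vertices. Let the $A_i\ne\mathbb C$ be separable and satisfy condition (1) of Theorem B. Let $(M_i)_{i\in I}$ be von Neumann algebras on a separable space $H$. Suppose there are pairwise commuting unital type $\mathrm I_\infty$ factors $Q_e\subset M_i\cap M_j$, one for each edge $e=\{i,j\}$. Then*
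$$\bigvee_i\pi_i(A_i)=\bigvee_iM_i$$
*for a comeagre set of $\pi=(\pi_i)$ in $X=\prod_i\operatorname{Hom}(A_i,M_i)$.*

*Proof.* Write $W_\pi=\bigvee_i\pi_i(A_i)$. In each component choose a vertex $i$ and a set $S$ of its neighbours such that either $|S|=2$, or $S=\{j\}$ with $\dim A_j\ge3$. Condition (1) makes this possible. We claim that the $G_\delta$ set $\{\pi:M_i\subset W_\pi\}$ is dense.

Start with any $\pi\in X$. For $j\in S$, take a faithful representation $\gamma_j:A_j\to Q_{\{i,j\}}\cong B(\ell^2)$ of infinite multiplicity. By Lemma 2 and (2.1), we can approximate $\pi_j$ by
$$\pi_j'=s_j\pi_j(\cdot)s_j^*+v_j\gamma_j(\cdot)v_j^*,$$
where $s_j,v_j\in Q_{\{i,j\}}$ are isometries with complementary ranges.

Put $R=\bigvee_{j\in S}\pi_j'(A_j)$ and $t=\prod_{j\in S}v_j\in M_i$. The edge factors commute, so $\pi_j'(z)t=t\gamma_j(z)$ for $j\in S$ and $z\in A_j$. Consequently $tt^*\in R'$ and
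$$t^*Rt=\bigvee_{j\in S}\gamma_j(A_j).$$
This algebra has dimension at least three. It has infinite multiplicity in the type $\mathrm I_\infty$ factor $\bigvee_{j\in S}Q_{\{i,j\}}\subset M_i$. By Lemma 3, $(R,M_i)$ has a switch. Perturbing $\pi_i$ by Corollary 5(a) now proves the claim.

By Lemma 3(a) and Corollary 5(a), the set $\{\pi:M_j\subset Q_e\vee\pi_j(A_j)\}$ is also a dense $G_\delta$, for every edge $e$ and every $j\in e$. Let $\pi$ lie in all these countably many dense $G_\delta$ sets. If $M_k\subset W_\pi$ and $e=\{k,j\}$ is an edge, then $Q_e\subset W_\pi$, so $M_j\subset W_\pi$. The inclusion therefore spreads from the chosen vertex through each component. ∎

### Proof of Theorem C

Represent $M$ on a separable space. Theorem 6, for a single edge with $M$ at both ends, shows that having weakly dense range is a comeagre property.

Injective homomorphisms are dense, by (2.1) with $\gamma$ injective. Hence for $z\ne0$ the open set $\{\pi:\|\pi(z)\|>\|z\|/2\}$ is dense. Intersect these sets over a countable dense set of nonzero $z\in A*B$. Every homomorphism in the intersection is injective. ∎

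### Proof of Theorem B

**(1)⇒(2), for $I$ countable and the $A_i$ separable.** By the Krein–Milman theorem, it suffices to approximate a convex combination $\omega=\sum_{k=1}^nc_k\omega_k$ of pure states by pure states. Let $(\rho_k,H_k,\xi_k)$ be the GNS triple of $\omega_k$. Let $(\delta_k)_{k\ge1}$ be the standard basis of $\ell^2$. Form the separable space
$$H=H_1\otimes\cdots\otimes H_n\otimes\bigotimes_{e\text{ edge}}(\ell^2,\delta_1).$$
Regard $\rho_k$ as acting on the $k$th tensor factor. Let $Q_e$ be the copy of $B(\ell^2)$ on the factor indexed by $e$, and put
$$M_i=\bigvee_{k=1}^n\rho_k(A_i)\ \vee\ \bigvee_{e\ni i}Q_e.$$

If $i\ne j$ are not adjacent, then $M_i$ and $M_j$ commute. Thus every $\pi\in X=\prod_i\operatorname{Hom}(A_i,M_i)$ defines a representation of $A_\Lambda$, and this family is pointwise strongly continuous. Since the $\rho_k$ are irreducible, $\bigvee_iM_i=B(H)$. By Theorem 6, irreducible representations are dense in $X$. Hence every vector state of every $\pi\in X$ is a weak\* limit of pure states.

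It remains to approximate $\omega$ by such vector states. Choose projections $f_1,\dots,f_n\in B(\ell^2)$ with sum $1$ and $f_k\delta_k=\delta_k$. Write $f_k^e$ for their copies in $Q_e$. For each vertex $i$ choose an edge $e(i)\ni i$, and define $\pi\in X$ by
$$\pi_i(z)=\sum_{k=1}^n\rho_k(z)f_k^{e(i)}.$$
Let $F\subset I$ be finite and nonempty. Let $\eta_k$ be the elementary tensor equal to $\delta_k$ on the edges $e(i)$, $i\in F$, and to $\delta_1$ on all other edges. The $\eta_k$ are orthonormal. For $i\in F$, the representation $\pi_i$ agrees with $\rho_k|_{A_i}$ on $H_1\otimes\cdots\otimes H_n\otimes\eta_k$. Therefore the vector state of $\pi$ at
$$\xi_1\otimes\cdots\otimes\xi_n\otimes\sum_k\sqrt{c_k}\,\eta_k$$
agrees with $\omega$ on $C^*(A_i:i\in F)$. These states converge to $\omega$ as $F$ increases.

**(1)⇒(2), in general.** A *subsystem* $s$ consists of a nonempty countable induced subgraph without isolated vertices, together with separable unital subalgebras $\mathbb C\ne A_i^s\subset A_i$, such that (1) holds. Any countably many vertices and elements lie in a subsystem. Subsystems are closed under increasing countable unions, taking closures of the algebras.

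Let $C_s$ be the graph product of $s$. The universal property gives $A_\Lambda=\varinjlim C_s$. So the canonical maps satisfy
$$\|\iota_s(z)\|=\inf_{s'\ge s}\|\iota_{s's}(z)\|\qquad(z\in C_s).$$
Since $C_s$ is separable and countable families of subsystems have upper bounds, a single $s'$ attains this infimum for all $z\in C_s$. Iterate $s\mapsto s'$ and let $s_\infty$ be the union. Then $\iota_{s_\infty}$ is isometric on a dense subalgebra, hence injective.

Thus every finite subset of $A_\Lambda$ lies in a subalgebra to which the separable case applies. Pure states of a subalgebra extend to pure states, so (2) follows.

**(2)⇒(3).** Take nonzero positive elements in two nonzero ideals $J_1,J_2$. Some state is positive on both elements, and hence so is some pure state. The kernel of its GNS representation is a prime ideal containing neither $J_1$ nor $J_2$. So $J_1J_2\ne0$.

**(3)⇒(4)** is standard.

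**(4)⇒(1).** Suppose a component consists of two copies of $\mathbb C^2$, generated by projections $p$ and $q$. Then $(p-q)^2$ is central in $A_\Lambda$. It is nonscalar, because any representation of $\mathbb C^2*\mathbb C^2$ can be tensored with a representation of the remaining graph product.

The assertion about primitivity follows from [Di]. ∎

## 4. Proof of Theorem D

Let $\sigma$ be a representation of $C=A*_DB$, and let $u\in\sigma(D)'$ be unitary. Write $\sigma_u$ for the representation equal to $u\sigma(\cdot)u^*$ on $A$ and to $\sigma$ on $B$.

**Lemma 7.** *Let $\rho$ be a faithful representation of $C$ on a space with orthonormal basis $\mathcal B$. Suppose that for every finite $F\subset\mathcal B$ and every $m\geq1$, some isometry $V$ intertwining $\rho$ with $\sigma$ satisfies $\|(u-1)V\xi\|<1/m$ for all $\xi\in F$. Then $\sigma_u$ is faithful.*

*Proof.* These isometries form a net with $(u-1)V\to0$ strongly, and hence $(u^*-1)V\to0$ strongly. The elements $z$ with $\sigma_u(z)V-V\rho(z)\to0$ strongly form a closed subalgebra containing $A$ and $B$. Therefore $\|\sigma_u(z)\|\ge\|\rho(z)\|$ for all $z\in C$. ∎

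**Proposition 8.** *Theorem D holds with separability of $A$ and $B$ replaced by the weaker assumption that $C=A*_DB$ has a faithful representation $\rho$ on a separable space $L$.*

*Proof.* The algebras $A$ and $B$ embed in $C$, because sufficiently large equal multiples of faithful representations of them restrict to equivalent representations of $D$. The algebra $D\cap Z(A)\cap Z(B)$ is central in $C$, which proves necessity.

Conversely, assume this algebra is $\mathbb C$. Identify $C$ with its image under $\sigma=\rho^{\oplus\mathbb N}$, acting on $H$. Choose a minimal projection $d_k$ in each simple summand of $D$. Restriction identifies the Polish group $G=U(D')$ with $\prod_kU(d_kH)$.

For each $k$, the set of $u\in G$ for which $u\,d_kAd_k\,u^*$ and $d_kBd_k$ generate $B(d_kH)$ is a $G_\delta$ by Lemma 1. It is also dense. If $\dim d_kBd_k\ge3$, apply Lemma 3(a) and Corollary 5(b) on $d_kH$, with $R=(d_kBd_k)''$ and $p$ a nontrivial projection of $(d_kAd_k)''$. Otherwise interchange $A$ and $B$ and replace $u$ by $u^*$.

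Let $u$ lie in all these sets. An operator commuting with $\sigma_u(C)$ commutes with $D$ and is scalar on each $d_kH$, so it belongs to $Z(D)$. It then commutes with $u$, hence with both $A$ and $B$, so it is scalar. Thus $\sigma_u$ is irreducible for a comeagre set of $u$.

For fixed $F$ and $m$, the condition in Lemma 7 is open in $u$. It holds for every $u\in G$ that is the identity on all but finitely many copies of $L$, and such unitaries are dense in $G$. Hence $\sigma_u$ is also faithful for a comeagre set of $u$. ∎

## 5. Proof of Theorem A

Primeness follows from Theorem B. Below, $[\,\cdot\,]$ denotes closed linear span.

### Necessity

Let $\sigma$ be a representation of $A*B$ with cyclic vector $\xi$. Put $K_0=\mathbb C\xi$ and $K_{n+1}=[\sigma(A)K_n+\sigma(B)K_n]$. Each vector of an orthonormal basis of $K_n$ generates subspaces of dimension less than $\theta$ under $A$ and under $B$. Since $\theta$ is regular and uncountable, every $K_n$ has dimension less than $\theta$, and so does $[\bigcup_nK_n]$. Thus a faithful irreducible representation of $A*B$ has dimension less than $\theta$. Restrict it to $A$ and $B$.

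### Preparations for sufficiency

**Lemma 9.** *If $A$ and $B$ have faithful representations of dimension at most $\kappa$, where $\kappa$ is infinite, then so does $A*B$.*

*Proof.* Let $\alpha,\beta$ be $\kappa$-fold multiples of these representations, realized on one space $L$ of dimension $\kappa$. Put $\sigma=\alpha*\beta$.

Let $z$ be a polynomial in elements of separable unital subalgebras $A_0\subset A$ and $B_0\subset B$. Represent $C^*(A_0,B_0)\subset A*B$ faithfully by $\rho$ on a separable space $K$. The restriction $\alpha|_{A_0}$ has a separable faithful subrepresentation of infinite multiplicity and codimension $\kappa$, and so does $\beta|_{B_0}$. Voiculescu's theorem gives isometries $V_n,V_n':K\to L$, with ranges of codimension $\kappa$, such that
$$\|\alpha(a)V_n-V_n\rho(a)\|\to0,\qquad\|\beta(b)V_n'-V_n'\rho(b)\|\to0\qquad(a\in A_0,\ b\in B_0).$$
Choose unitaries $u_n$ with $u_nV_n=V_n'$. Then $\|\sigma_{u_n}(z)V_n'-V_n'\rho(z)\|\to0$. Hence $\sup_u\|\sigma_u(z)\|=\|z\|$.

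The strong topology on $U(L)$ has a base of cardinality at most $\kappa$, and hence a dense subset $Y$ of cardinality at most $\kappa$. By lower semicontinuity, the supremum may be taken over $Y$. So $\bigoplus_{u\in Y}\sigma_u$ is isometric. ∎

By symmetry assume $\dim B\ge3$. Let $P=1_{(-\infty,\tau)}(h)\in A^{**}$, with $h$ and $\tau$ as in the proof of Corollary 5(a).

If $B\cong M_2$, put $R=B$. Otherwise $B$ has a self-adjoint element with at least three spectral points. Partition $\mathbb R$ into three intervals, each with a spectral point in its interior, and let $R\cong\mathbb C^3$ be the span of the corresponding spectral projections in $B^{**}$. In both cases fix a minimal projection $q\in R$.

A representation $\sigma$ of $A*B$ determines $\sigma(P)\in\sigma(A)''$ and $\sigma(R)\subset\sigma(B)''$. Let $E_\sigma$ be the separable C\*-algebra they generate. A *block* is a nonzero separable closed $E_\sigma$-invariant subspace. Every closed $E_\sigma$-invariant subspace is an orthogonal sum of blocks.

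Call a block *large* if $P$, $1-P$ and all nonzero projections of $R$ have infinite rank on it. A faithful representation of infinite multiplicity has a large block, and any block containing a large block is large. By Lemma 3(a), Corollary 5(b) applies on every large block, with the fixed projection $q$.

Consider a decomposition $H=\bigoplus_{j\in J}H_j$ of the space of $\sigma$ into blocks, with a distinguished *root* $0\in J$. For $S\subset J$ put $H_S=\bigoplus_{j\in S}H_j$. Call $S$ *saturated* if it contains every $j$ such that
$$H_j\cap[\sigma(A)H_S]\ne0\quad\text{or}\quad H_j\cap[\sigma(B)H_S]\neq0.$$
The decomposition is *connected* if $J$ is the only saturated set containing $0$. The following observation is immediate from the definition.

> (∗) Suppose $\sigma$ is a subrepresentation of $\sigma'$, whose space is decomposed into blocks $(H'_j)_{j\in J'}$ with $J\subset J'$ and $H_j\subset H_j'$ for $j\in J$. If $S\subset J'$ is saturated for $\sigma'$, then $S\cap J$ is saturated for $\sigma$.

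**Lemma 10.** *For every uncountable $\kappa<\theta$, some representation of $A*B$ has a connected decomposition with at least $\kappa$ blocks.*

*Proof.* We first show that every cyclic representation $\sigma$ has a connected decomposition. Let $\xi$ be a cyclic vector, and take $K_0=[E_\sigma\xi]$ as the root block. Let $C_n$ be $A$ for even $n$ and $B$ for odd $n$. Define
$$L_n=[\sigma(C_n)K_n]\ominus K_n,\qquad K_{n+1}=K_n\oplus[E_\sigma L_n].$$
The union of the $K_n$ is dense. Split $[E_\sigma L_n]$ into blocks that are also invariant under the projection onto $L_n$. Each of them meets $L_n$ nontrivially, since otherwise it would be orthogonal to $L_n$ and hence to $[E_\sigma L_n]$. By induction on $n$, a saturated set containing the root contains all blocks in $K_n$. So the decomposition is connected.

Suppose the lemma fails, and let $\kappa$ be the least uncountable counterexample. Every cyclic representation of $A$ or $B$ is contained in the restriction of a cyclic representation of $A*B$: amplify it, add an action of the other algebra, and take the subrepresentation generated by the original cyclic vector. Since blocks are separable, all cyclic representations of $A$ and $B$ must have dimension less than $\kappa$. As $\kappa<\theta$, it follows that $\kappa$ is singular.

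Write $\kappa=\sup_{i\in I_0}\kappa_i$, with $|I_0|$ and all $\kappa_i$ uncountable and less than $\kappa$. By minimality, some representation has a connected decomposition $(H_j)_{j\in J}$ with $I_0\subset J$. Likewise, for each $i\in I_0$, some representation $\sigma_i$ has a connected decomposition with at least $\kappa_i$ blocks.

Take the direct sum of all these representations, and merge the root block of $\sigma_i$ with $H_i$ for each $i\in I_0$. By (∗), a saturated set containing $0\in J$ contains $J$, and then contains all blocks of every $\sigma_i$. This is a connected decomposition with at least $\kappa$ blocks, a contradiction. ∎

### Sufficiency

Suppose $A$ and $B$ have faithful representations of dimension at most $\kappa$, where $\aleph_0\le\kappa<\theta$. By Lemma 9, $A*B$ has a faithful representation $\rho$ of infinite multiplicity on a space $L$ with $\dim L\le\kappa$. If $\kappa=\aleph_0$, apply Proposition 8 with $D=\mathbb C$.

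Otherwise, Lemma 10 gives a representation $\pi$ with a connected decomposition $(K_j)_{j\in J}$, where $|J|\ge\kappa$. Fix an orthonormal basis $\mathcal B$ of $L$. List all pairs consisting of a finite subset of $\mathcal B$ and a positive integer as $(F_j,m_j)_{j\in J}$, allowing repetitions. Choose a large block $L_j\subset L$ containing $F_j$.

Let $\sigma=\pi\oplus\rho^{\oplus J}$, and let $V_j$ be the inclusion of the $j$th copy of $L$. The space $\bigoplus_jV_j(L\ominus L_j)$ has dimension at most $|J|$. So it can be written as $\bigoplus_{j\in J}X_j$, where each $X_j$ is a block or zero. The blocks
$$H_j=K_j\oplus V_jL_j\oplus X_j$$
are large, and by (∗) they form a connected decomposition for $\sigma$.

Use Corollary 5(b), first for $j=0$ and then for all other $j$, to choose $u_j\in U(H_j)$ with the following properties. Here $p_j=u_j\,\sigma(P)|_{H_j}\,u_j^*$.

* (i) $\|(u_j-1)V_j\xi\|<1/m_j$ for $\xi\in F_j$.
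* (ii) $p_j$ and $\sigma(R)|_{H_j}$ generate $B(H_j)$.
* (iii) For $j\ne0$, the operator $T(p_j)$ has an eigenvalue that is not an eigenvalue of $T(p_0)$.

Put $u=\bigoplus_ju_j$. By (i) and Lemma 7, $\sigma_u$ is faithful.

By (ii), $E_{\sigma_u}$ acts irreducibly on each $H_j$. By (iii), its action on $H_0$ is inequivalent to its action on every other $H_j$. Let $N$ be a closed $\sigma_u$-invariant subspace. Its projection commutes with $E_{\sigma_u}$, so by Schur's lemma $H_0$ lies in $N$ or in $N^\perp$. Replacing $N$ by $N^\perp$ if necessary, assume $H_0\subset N$.

We claim that $S=\{j:H_j\subset N\}$ is saturated. Since $uH_S=H_S$, the subspace $N$ contains both
$$[\sigma(B)H_S]\qquad\text{and}\qquad[\sigma_u(A)H_S]=u[\sigma(A)H_S].$$
Suppose $H_j$ meets $[\sigma(A)H_S]$ or $[\sigma(B)H_S]$ nontrivially. Since $uH_j=H_j$, it then meets $N$ nontrivially, and (ii) gives $H_j\subset N$. This proves the claim.

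Connectedness gives $S=J$, so $N$ is the whole space. Hence $\sigma_u$ is faithful and irreducible. ∎
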